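\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof of subconvexity on ${\rm GL}(3)$]{A short proof of subconvexity for non-spherical cusp forms on ${\rm GL}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $L(1/2,f)\ll T^{3/4-1/72+\eps}$ for Hecke cusp forms $f$ on ${\rm SL}_3(\Z)$ in the generalized principal series whose weight and spectral parameter both have size $T$. This contains a theorem of Blomer and Buttcane. The proof uses no Kuznetsov formula, stationary phase or microlocal calculus.
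\end{abstract}

\maketitle

\section{Introduction}

A large part of the cuspidal spectrum of ${\rm SL}_3(\Z)\backslash{\rm SL}_3(\R)$ belongs to the generalized principal series, which is induced from the discrete series of ${\rm GL}_2(\R)$. A Hecke eigenform $f$ of this kind has a weight $d\geq 2$ and a spectral parameter $r\in i\R$. Its Langlands parameters are
\begin{equation}\label{mu}
(\mu_1,\mu_2,\mu_3)=\big(\tfrac{d-1}{2}+r,\ -\tfrac{d-1}{2}+r,\ -2r\big),
\end{equation}
and $L(s,f)$ has the gamma factor $\Gamma_{\mathbb C}(s+\frac{d-1}{2}+r)\Gamma_{\R}(s+\mathfrak a-2r)$, where $\mathfrak a\in\{0,1\}$ has the parity of $d$. In the generic range
\begin{equation}\label{range}
d\asymp |r|\asymp T
\end{equation}
the conductor has size $T^3$, and convexity gives $L(1/2,f)\ll T^{3/4+\eps}$. Blomer and Buttcane \cite{BB2} lowered the exponent to $3/4-1/140000$. We give a short proof of their theorem, with a larger saving.

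\begin{theorem}\label{main}
Let $f$ be a Hecke cusp form for ${\rm SL}_3(\Z)$ in the generalized principal series whose parameters satisfy \eqref{range} with $T$ large. Then for every $\eps>0$ we have
$$L(1/2,f)\ll T^{3/4-1/72+\eps}.$$
In particular, $L(1/2,f)\ll T^{3/4-1/140000}$.
\end{theorem}

The proof in \cite{BB2} builds on the spherical case \cite{BB1}. It treats an amplified fourth moment with the Kuznetsov formula, and its main difficulty is a long case analysis of degenerate oscillatory integrals. A second proof is contained in Nelson's theorem for ${\rm GL}(n)$ \cite{Ne2}, which gives the exponent $3/4-1/372+\eps$ here. It rests on the operator calculus of \cite{NV,Ne1}, an asymptotic analysis of local zeta integrals, and local $L^2$-bounds for Eisenstein series high in the cusp. Yang \cite{Ya} has combined Nelson's test functions and volume estimates with a regularized relative trace formula. For spherical forms see also the delta method approach of Sharma \cite{Sh}.

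Our strategy is Nelson's. From \cite{Ne1,Ne2} we take the ${\rm GL}(3)\times{\rm GL}(2)$ period against an incomplete Eisenstein series, the use of a bump function in the Kirillov model as a test vector, the idea of proving through the infinitesimal character that this vector is localized at a companion matrix $\tau$, and the use of a kernel supported near the centralizer of $\tau$. Amplifying such a kernel goes back to Iwaniec and Sarnak \cite{IS}, and the amplifier is essentially that of \cite{HNRR}. The reduction in Section \ref{secL} is from \cite{BB1}.

Three things make the argument short. First, we reach the period directly from the approximate functional equation, by integrating over the centre of the Heisenberg group. Thus no zeta integral has to be estimated. Second, localization is read off from one $3\times3$ determinant, and the kernel then comes from an exact integration by parts, which replaces the operator calculus. Third, in Lemma \ref{count} we average the off-diagonal terms over \emph{both} ${\rm GL}(2)$ variables. This is an elementary computation in the plane. It saves a full factor $T$, and the cusp costs only a logarithm. We can therefore afford to bound the Eisenstein series trivially by its supremum, at a loss of $T^{1/2}$, and we need not study its behaviour in the cusp.

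Apart from the approximate functional equation, the results we quote are collected in Section \ref{secA}. All of them are standard.\\

\emph{Notation.} We write $e(x)=e^{2\pi ix}$ and $d^\times y=dy/y$. The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps$ and on the constants in \eqref{range}, but not otherwise on $f$ or $T$. Throughout,
$$\delta=T^{-1/2},\qquad \kappa=2\pi iT.$$

\section{Automorphic forms}\label{secA}

Let $G={\rm PGL}_3(\R)$ and $\Gamma={\rm PGL}_3(\Z)$, and let $\pi\subseteq L^2(\Gamma\backslash G)$ be the space of smooth vectors in the irreducible representation generated by $f$. All its elements have the Hecke eigenvalues $A(m,n)$ of $f$. We put
$$a(y_1,y_2)=\diag(y_1y_2,y_1,1),\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad N=n(\R).$$

\subsection{Whittaker functions}
For $\varphi\in\pi$ let $W_\varphi(g)=\int\varphi(ug)e(-u_{12}-u_{23})\,du$, where $u$ runs over the upper triangular unipotent group modulo its integer points. Integration over $u_{13}$ alone gives the Fourier series (cf.\ \cite[Chapter 6]{Go})
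\begin{equation}\label{fourier}
\int_0^1\varphi\left(\left(\begin{smallmatrix}1&0&x\\0&1&0\\0&0&1\end{smallmatrix}\right)g\right)dx=\sum_{m,n\neq0}\frac{A(|m|,|n|)}{|mn|}W_\varphi(a(m,n)g).
\end{equation}
We need two facts about the Kirillov model. Every smooth function on ${\rm GL}_2(\R)$ that transforms on the left by $n(x)\mapsto e(x)$ and has compact support modulo $N$ is of the form $g\mapsto W_\varphi(\diag(g,1))$ with $\varphi\in\pi$; see \cite{Ja,Ke}. Moreover, Rankin--Selberg unfolding (see \cite{JS} or \cite[Section 4]{LM}) gives
\begin{equation}\label{norm}
\|\varphi\|^2=c\,L(1,{\rm ad},f)\int_{N\backslash{\rm GL}_2(\R)}|W_\varphi(\diag(g,1))|^2\,dg
\end{equation}
with an absolute constant $c$. By \cite{Br,Li} we have
\begin{equation}\label{RS}
L(1,{\rm ad},f)\ll T^\eps,\qquad \sum_{n\leq x}|A(1,n)|\ll x(xT)^\eps.
\end{equation}

\subsection{The Capelli identity}
The matrix units $E_{ij}\in\mathfrak{gl}_3(\R)$ act on $\pi$ by differentiation, with $E_{11}+E_{22}+E_{33}=0$. Put $C_i=E_{ii}+i-2$. For every $x\in\mathbb C$ we have, as operators on $\pi$,
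\begin{equation}\label{capelli}
\det\begin{pmatrix}C_1-x&E_{12}&E_{13}\\E_{21}&C_2-x&E_{23}\\E_{31}&E_{32}&C_3-x\end{pmatrix}=\prod_{j=1}^3(\mu_j-x),
\end{equation}
where the factors in each term of the determinant are written in the order of their rows. Indeed, the left side is central in the enveloping algebra, and the right side is its Harish-Chandra image \cite[Section 7.1]{Mo}. (A convention that replaces $\mu$ by $-\mu$ would make no difference below.)

Write the right side as $-x^3+\kappa^2px+\kappa^3q$. By \eqref{mu} and \eqref{range}, the numbers $p,q$ are real and satisfy
$$p\ll1,\qquad |q|\asymp1.$$
We define
\begin{equation}\label{tau}
\tau=\begin{pmatrix}0&0&q\\1&0&p\\0&1&0\end{pmatrix},\qquad\text{so that}\qquad\tau^2=\begin{pmatrix}0&q&0\\0&p&q\\1&0&p\end{pmatrix}
\end{equation}
and $\det(\kappa\tau-x)=\prod_j(\mu_j-x)$.

\subsection{Hecke operators}
For $m,n\in\N$ let
$$\cD(m,n)=\Gamma a(m,n)\Gamma,\qquad \cT(m,n)\varphi(g)=\frac1{mn}\sum_{\gamma\in\Gamma\backslash\cD(m,n)}\varphi(\gamma g).$$
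The elements of $\cD(m,n)$ are represented by integer matrices of determinant $m^2n$. We have $\cD(m,n)^{-1}=\cD(n,m)$ and $\cT(m,n)^*=\cT(n,m)$, and $\cT(m,n)\cT(m',n')=\cT(mm',nn')$ if $(mn,m'n')=1$. For a prime $\ell$ put $\theta_\ell=1+\ell^{-1}+\ell^{-2}$. Then \cite{HRR}
\begin{equation}\label{hecke}
\begin{split}
\cT(1,\ell)\cT(\ell,1)&=\cT(\ell,\ell)+\theta_\ell,\\
\cT(\ell,\ell)^2&=\cT(\ell^2,\ell^2)+(1+\tfrac1\ell)\big(\cT(\ell^3,1)+\cT(1,\ell^3)+(2-\tfrac1\ell)\cT(\ell,\ell)+\theta_\ell\big).
\end{split}
\end{equation}

\subsection{Planar lattices}
Let $\phi$ be a bounded measurable function of compact support on $\R^2$. Siegel's mean value theorem says that $\sum_{0\neq w\in\Z^2}\phi(wh)$ has average $\int\phi$ over $h\in{\rm SL}_2(\Z)\backslash{\rm SL}_2(\R)$. For the sum over primitive vectors, the Plancherel formula for incomplete Eisenstein series gives
\begin{equation}\label{rogers}
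\int_{{\rm SL}_2(\Z)\backslash{\rm SL}_2(\R)}\Big|\sum_{w\text{ primitive}}\phi(wh)\Big|^2dh\ll\int_{\R^2}|\phi|^2+\Big|\int_{\R^2}\phi\,\Big|^2;
\end{equation}
see \cite[Theorem 1]{KY} with $n=1$, applied to the even part of $\phi$.

\section{$L$-functions}\label{secL}

Let $V$ denote a smooth function supported in $[1,2]$ with $V^{(j)}\ll_j1$, and put
$$\cL_M=\frac1M\Big|\sum_{m,n}A(m,n)\overline{V\Big(\frac mM\Big)}V\Big(\frac nM\Big)\Big|.$$
The Hecke relation $\overline{A(1,m)}A(1,n)=\sum_{\nu\mid(m,n)}A(m/\nu,n/\nu)$ shows that
$$\frac1M\Big|\sum_nA(1,n)V\Big(\frac nM\Big)\Big|^2\leq\sum_{\nu\leq2M}\frac{\cL_{M/\nu}}{\nu}.$$
Hence the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity give
\begin{equation}\label{afe}
|L(1/2,f)|^2\ll T^\eps\Big(1+\sup_V\ \sup_{1/2\leq M\leq T^{3/2+\eps}}\cL_M\Big).
\end{equation}
M\"obius inversion of the same relation, together with \eqref{RS}, yields
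\begin{equation}\label{trivial}
\sum_{m,n\ll M}|A(m,n)|\ll M^2T^\eps
\end{equation}
in this range. Thus $\cL_M\ll MT^\eps$, which is more than enough if $M\leq T^{5/4}$. From now on we fix $V$ and $T^{5/4}\leq M\leq T^{3/2+\eps}$, and we write
\begin{equation}\label{RQ}
R=M/T,\qquad Q=R^2\delta=M^2T^{-5/2},\qquad\text{so that}\quad 1\leq Q\leq T^{1/2+\eps}.
\end{equation}

\section{Analysis of the test vectors}

Let $B$ be the group of lower triangular matrices in ${\rm GL}_2(\R)$, placed in the upper left corner of $G$. For $\varphi\in\pi$ and $b\in B$ put
$$\Lambda(\varphi)=W_\varphi(a(T,T)),\qquad F_\varphi(b)=\Lambda(\pi(b)\varphi)=W_\varphi(a(T,T)b).$$
The functional $\Lambda$ satisfies
\begin{equation}\label{Lambda}
\Lambda E_{12}=\Lambda E_{23}=\kappa\Lambda,\qquad \Lambda E_{13}=0.
\end{equation}
We call $\varphi$ a \emph{bump vector} if $F_\varphi$ is supported in $\|b-1\|\leq\delta$ and its partial derivatives of order $j$ in the entries of $b$ are $\ll_j\delta^{-j}$ for all $j\geq0$. (As with any asymptotic notation, this is a property of a family of vectors depending on $f$ and $T$.) Since $NB$ is open in ${\rm GL}_2(\R)$, every such function on $B$ comes from a bump vector. The set $NB$ also has full measure, and left translation by $\diag(T^2,T)$ multiplies volumes in $N\backslash{\rm GL}_2(\R)$ by $T^{-1}$. So \eqref{norm} and \eqref{RS} show that bump vectors satisfy
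\begin{equation}\label{bumpnorm}
\|\varphi\|^2\ll T^{-1+\eps}\delta^3=T^{-5/2+\eps}.
\end{equation}
For $X\in\mathfrak{gl}_3(\R)$ let $\tilde X$ be the operator $X-\kappa\tr(\tau X)$ on $\pi$. Thus $\tilde E_{ij}=E_{ij}-\kappa\tau_{ji}$.

\begin{lemma}\label{local}
Let $\varphi$ be a bump vector.

{\rm (a)} For all $i,j$, the vector $\delta\tilde E_{ij}\varphi$ is a bump vector.

{\rm (b)} If $X$ is one of the two matrices $\tau,\tau^2$, then $\tilde X\varphi$ is a bump vector.
\end{lemma}

Informally, $\varphi$ is an approximate eigenvector at scale $\delta$ in all directions, and at scale $1$ along the centralizer of $\tau$.

\begin{proof}
(a) We claim that each $\Lambda\tilde E_{ij}$ is a linear combination of the functionals
$$\Lambda Y_1\cdots Y_k\qquad(0\leq k\leq3,\quad Y_1,\dots,Y_k\in\{E_{11},E_{21},E_{22}\})$$
with coefficients $O(\delta^{k-1})$. This is clear from \eqref{Lambda} and $E_{33}=-E_{11}-E_{22}$, except for $E_{32}$ and $E_{31}$. Apply $\Lambda$ to \eqref{capelli}. Since $E_{11}$ commutes with $E_{23}$ and $E_{32}$, we get
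$$\Lambda\Big(\prod_i(C_i-x)-\kappa E_{32}(C_1-x)-\kappa E_{21}(C_3-x)+\kappa^2E_{31}\Big)=(-x^3+\kappa^2px+\kappa^3q)\Lambda.$$
Comparing the linear and the constant terms in $x$ gives
\begin{align*}
\Lambda\tilde E_{32}&=\Lambda\big(\kappa^{-1}(C_1C_2+C_1C_3+C_2C_3)-E_{21}\big),\\
\Lambda\tilde E_{31}&=\Lambda\big(pC_1+\kappa^{-1}\tilde E_{32}C_1+\kappa^{-1}E_{21}C_3-\kappa^{-2}C_1C_2C_3\big).
\end{align*}
The claim follows on inserting the first formula into the second.

Now let $X$ be a matrix unit. Moving $\pi(b)$ past $X$, we find
$$F_{\tilde X\varphi}(b)=\kappa\tr\big(\tau(bXb^{-1}-X)\big)F_\varphi(b)+\sum_{i,j}(bXb^{-1})_{ij}\,\Lambda\big(\tilde E_{ij}\pi(b)\varphi\big).$$
For $\|b-1\|\leq\delta$ the factor in front of $F_\varphi(b)$ is $O(\delta^{-1})$, and its derivatives are $O(\delta^{-2})$. In the sum we use the claim, noting that $\Lambda(Y_1\cdots Y_k\pi(b)\varphi)$ is obtained from $F_\varphi$ by applying $k$ fixed right invariant vector fields on $B$. Hence $F_{\tilde X\varphi}$ is supported in $\|b-1\|\leq\delta$, and its derivatives of order $j$ are $\ll_j\delta^{-1-j}$.

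(b) In \eqref{capelli} take $x=\kappa\lambda$ with $\lambda\in\{0,1\}$, substitute $E_{ij}=\kappa\tau_{ji}+\tilde E_{ij}$, and expand. The terms with three factors $\kappa$ add up to $\kappa^3\det(\tau-\lambda)$, which cancels the right side. The terms with two factors $\kappa$ and one $\tilde E_{ij}$ add up to $\kappa^2\tilde X_\lambda$, where
$$X_\lambda=\adj(\tau-\lambda)=\tau^2+\lambda\tau+(\lambda^2-p).$$
By (a), each of the other terms sends $\varphi$ to $T^2$ times a bump vector. So $\tilde X_0\varphi$ and $\tilde X_1\varphi$ are bump vectors. This proves (b), because $\tilde X=0$ for scalar matrices $X$.
\end{proof}

Fix a sufficiently small constant $\rho>0$ and a sufficiently large constant $C$, and let $\cB\subseteq G$ be the image of the tube
$$\big\{\exp(u\tau+v\tau^2)g:\ |u|,|v|\leq\rho,\ \|g-1\|\leq C\delta\big\}.$$
For a function $\omega$ on $G$ we write $\omega^*(g)=\overline{\omega(g^{-1})}$ and $\pi(\omega)=\int_G\omega(g)\pi(g)\,dg$.

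\begin{lemma}\label{kernel}
Every bump vector is a sum of $2^8$ vectors $\pi(\omega)\varphi'$, where $\varphi'$ is a bump vector, $\omega$ is bounded and compactly supported, and $\cK=\omega*\omega^*$ satisfies
\begin{equation}\label{Kbound}
\cK\ll\delta^{-6}\,\mathbf 1_{\cB}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\mathfrak{gl}_3(\R)$ and $\varphi\in\pi$. Integrating the derivative of $(s-1)e^{-s\kappa\tr(\tau X)}\pi(e^{sX})\varphi$ over $[0,1]$ gives
\begin{equation}\label{parts}
\varphi=\int_0^1e^{-s\kappa\tr(\tau X)}\,\pi(e^{sX})\big(\varphi+(s-1)\tilde X\varphi\big)\,ds.
\end{equation}
Let $X_1=\rho\tau$ and $X_2=\rho\tau^2$, and let $X_3,\dots,X_8$ be the matrices $\delta E_{ij}$ with $i\leq2$. By Lemma \ref{local}, each $\tilde X_k$ preserves bump vectors. Applying \eqref{parts} with $X_1,\dots,X_8$ in turn, we write a given bump vector as a sum of $2^8$ integrals
$$\int_{[0,1]^8}\chi(s)\,\pi(e^{s_1X_1}\cdots e^{s_8X_8})\varphi'\,ds$$
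with $|\chi|\leq1$ and $\varphi'$ a bump vector.

The bottom rows of $1,\tau,\tau^2$ have determinant $\pm1$. Hence $\tau$, $\tau^2$ and the $E_{ij}$ with $i\leq 2$ form a basis of the Lie algebra of $G$, uniformly in $p$ and $q$. For small $\rho$ the map $s\mapsto e^{s_1X_1}\cdots e^{s_8X_8}$ is therefore injective on $[0,1]^8$, with Jacobian $\asymp\delta^6$. So each integral equals $\pi(\omega)\varphi'$ with $\|\omega\|_1\leq1$ and $\|\omega\|_\infty\ll\delta^{-6}$, where $\omega$ is supported on elements $\exp(u\tau+v\tau^2)(1+O(\delta))$ with $0\leq u,v\leq\rho$. This implies \eqref{Kbound}.
\end{proof}

\section{Eisenstein series}

We now use a second copy of ${\rm GL}(2)$. Let $H={\rm GL}_2^+(\R)$ and $\Gamma_H={\rm SL}_2(\Z)$, embedded in $G$ by
\begin{equation}\label{embed}
h\longmapsto\begin{pmatrix}h_{11}&0&h_{12}\\0&1&0\\h_{21}&0&h_{22}\end{pmatrix}.
\end{equation}
On the open set $h_{22}>0$ we use the coordinates
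\begin{equation}\label{coord}
h=n(x)\begin{pmatrix}y_2/R&0\\0&R/y_1\end{pmatrix}\begin{pmatrix}1&0\\\delta s&1\end{pmatrix},\qquad dh=\frac{Q}{y_1y_2}\,dx\,d^\times y_1\,d^\times y_2\,ds.
\end{equation}
Here $dh$ is a Haar measure that does not depend on $M$ or $T$. The bottom row of $h$ is $w=(R/y_1)(\delta s,1)$, and its determinant is $t=y_2/y_1$. For $j\in\{0,1\}$ define a function on $\R^2\times\R_{>0}$ by
$$\phi_j(w,t)=\overline{V(1/y_1)}\,V(1/y_2)\,e(-qs/\delta)\,(s-1)^j$$
if $w,t$ have this form with $0\leq s\leq1$, and by $\phi_j(w,t)=0$ otherwise. The corresponding incomplete Eisenstein series on $\Gamma_H\backslash H$ is
$$\Psi_j(h)=\sum_{w\in\Z^2\text{ primitive}}\phi_j(wh,\det h).$$

\begin{lemma}\label{period}
There are bump vectors $\varphi_0,\varphi_1$ such that
$$\cL_M\ll\frac{MT}{Q}\sum_{j=0}^1\Big|\int_{\Gamma_H\backslash H}\varphi_j(h)\Psi_j(h)\,dh\Big|+\delta MT^\eps.$$
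\end{lemma}

\begin{proof}
Write $y=(y_1,y_2)\in\R_{>0}^2$. Choose a bump vector $\varphi_0$ with $F_{\varphi_0}\geq0$ and $\int F_{\varphi_0}(a(y))\,d^\times y=\delta^2$. Put $U(y)=(y_1y_2)^{-1}\overline{V(1/y_1)}V(1/y_2)$ and
$$I=\int_{\R_{>0}^2}\int_0^1U(y)\,\varphi_0\big(n(x)\diag(y_2/R,R/y_1)\big)\,dx\,d^\times y.$$
Under \eqref{embed} the diagonal matrix becomes $a(y_1/R,y_2/R)$ in $G$. So \eqref{fourier} gives
$$I=\sum_{m,n\geq1}\frac{A(m,n)}{mn}\int_{\R_{>0}^2}U(y)\,F_{\varphi_0}\Big(a\Big(\frac{my_1}M,\frac{ny_2}M\Big)\Big)\,d^\times y;$$
negative $m$ or $n$ are excluded by the support of $F_{\varphi_0}$. The integral vanishes unless $m,n\asymp M$, and it equals $\delta^2U(M/m,M/n)+O(\delta^3)$. By \eqref{trivial},
$$|I|=\frac{\delta^2}{M}\cL_M+O(\delta^3T^\eps).$$
On the other hand, insert \eqref{parts} with $X=\delta E_{31}$ into the definition of $I$, and put $\varphi_1=\delta\tilde E_{31}\varphi_0$. Since $\kappa\tr(\tau X)=2\pi iq/\delta$, we obtain from \eqref{coord} that
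$$I=\frac1Q\sum_{j=0}^1\int_{n(\Z)\backslash H}\varphi_j(h)\,\phi_j\big((0,1)h,\det h\big)\,dh=\frac1Q\sum_{j=0}^1\int_{\Gamma_H\backslash H}\varphi_j(h)\Psi_j(h)\,dh.$$
The lemma follows by comparing the two expressions.
\end{proof}

Let $\cY\subseteq\Gamma_H\backslash H$ be the compact set on which $1/2\leq\det h\leq2$ and all non-zero vectors of the lattice $\Z^2h$ have length at least $1/T$. For $\beta\in{\rm GL}_2^+(\mathbb Q)$ put $S_\beta\Psi(h)=\sum_{\gamma\in\Gamma_H\backslash\Gamma_H\beta\Gamma_H}\Psi(\gamma h)$.

\begin{lemma}\label{eis}
Let $\Psi\in\{\Psi_0,\Psi_1\}$.

{\rm (a)} The function $\Psi$ is supported in $\cY$, and $\Psi\ll Q$.

{\rm (b)} If $\beta$ is a positive rational multiple of $\diag(l,1)$ with $l\in\N$, $l\leq T^{1/3}$, then $\|S_\beta\Psi\|_2^2\ll l^{1+\eps}Q$. In particular, $\|\Psi\|_2^2\ll Q$.
\end{lemma}

\begin{proof}
(a) We drop the index $j$. On the support of $\phi$ we have $1/2\leq t\leq2$ and $R\leq|w|\leq3R$. If a lattice of covolume $t$ contains such a primitive vector $w$, then its non-zero vectors are multiples of $w$ or have length at least $1/(6R)$. This gives the first claim.

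Next, $w$ lies in the triangle with vertices $0$, $(0,2R)$, $(2R\delta,2R)$, which has area $2Q$. Order the primitive lattice vectors in this triangle by slope. Consecutive ones span, together with $0$, non-overlapping triangles of area at least $1/4$. So there are at most $1+8Q\ll Q$ of them.

(b) We have $dw=Qy_1^{-2}\,ds\,d^\times y_1$, and $\int_0^1e(-qs/\delta)(s-1)^jds\ll\delta$ because $|q|\asymp1$. Hence, uniformly in $t$,
\begin{equation}\label{phi}
\int_{\R^2}|\phi(w,t)|^2dw\ll Q,\qquad\int_{\R^2}\phi(w,t)\,dw\ll\delta Q.
\end{equation}
Central translations preserve the norm, so we may take $\beta=\diag(l,1)$. The bottom row of a matrix in $\Gamma_H\beta\Gamma_H$ is $\nu w$ with $\nu\mid l$ and $w$ primitive. The number $b_\nu$ of such matrices modulo $n(\Z)$ does not depend on $w$, and taking $w=(0,1)$ shows that $b_\nu\leq\nu$. Thus
$$S_\beta\Psi(h)=\sum_{\nu\mid l}b_\nu\sum_{w\text{ primitive}}\phi(\nu wh,\,l\det h).$$
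Write $h=t^{1/2}h_0$ with $\det h_0=1$; only $t\asymp1/l$ contributes. Apply \eqref{rogers} to $w\mapsto\phi(\nu t^{1/2}w,lt)$ and use \eqref{phi}. The term with index $\nu$ then has squared norm
$$\ll\nu^2\Big(\frac{lQ}{\nu^2}+\Big(\frac{l\delta Q}{\nu^2}\Big)^2\Big)\ll lQ,$$
since $l\delta^2Q\ll1$ by \eqref{RQ}.
\end{proof}

\section{Counting matrices}

For a matrix $g$ with inverse $g'$ and $g_{22}g'_{22}\neq0$ we define a column and a row by
$$\bx(g)=\frac1{g_{22}}\begin{pmatrix}g_{12}\\g_{32}\end{pmatrix},\qquad \by(g)=\frac1{g'_{22}}(g'_{21},g'_{23}).$$
They depend only on the image of $g$ in $G$. An element near the identity lies in $H$ if and only if both vanish. For $h_1,h_2\in H$ we have
\begin{equation}\label{equiv}
\bx(h_1^{-1}gh_2)=h_1^{-1}\bx(g),\qquad\by(h_1^{-1}gh_2)=\by(g)h_1.
\end{equation}

\begin{lemma}\label{geom}
{\rm (a)} The set $H\cap\cB^{-1}\cB$ has measure $\ll\delta^4$ in $H$.

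{\rm (b)} There are a disc $\Omega$ about the origin, of radius $\asymp 1$, and a smooth map $\psi$ from $\Omega$ to row vectors with $|\psi(\bx)|\asymp|\bx|$, such that all $g\in\cB$ satisfy
$$\bx(g)\in\Omega,\qquad \by(g)=\psi(\bx(g))+O(\delta).$$

{\rm (c)} Uniformly in $t\in\R$ we have
$$\int_{\substack{\bx\in\Omega\\ \psi(\bx)\bx=t+O(\delta|\bx|)}}\frac{d\bx}{|\bx|}\ll\delta\log T.$$
\end{lemma}

\begin{proof}
For $g=\exp(u\tau+v\tau^2)$ we read off from \eqref{tau} that
$$\bx(g)=\begin{pmatrix}qv\\u\end{pmatrix}+O(u^2+v^2),\qquad\by(g)=-(u,\ pu+qv)+O(u^2+v^2).$$
Since $|q|\asymp1$, the map $(u,v)\mapsto\bx$ is a diffeomorphism near the origin, uniformly in $p$ and $q$. An element of $\cB^{-1}\cB$ has the form $\exp(u\tau+v\tau^2)(1+O(\delta))$ with $|u|,|v|\leq2\rho$. If it lies in $H$, then $\bx=0$, so $u,v\ll\delta$ and the element is $1+O(\delta)$. This proves (a).

Expressing $\by$ through $\bx=(x_1,x_2)^\top$ on the centralizer, we get (b) with a disc of radius $O(\rho)$ and
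$$\psi(\bx)=-(x_2,\ x_1+px_2)+O(|\bx|^2).$$

For (c), use the coordinates $z_1=x_2$ and $z_2=2x_1+px_2$. Then $\psi(\bx)\bx$ equals $-z_1z_2$ plus a smooth function vanishing to third order at the origin. In the region $|z_2|\leq|z_1|$ its $z_2$-derivative has size $|z_1|\asymp|\bx|$. For fixed $z_1$, the variable $z_2$ is thus confined to a set of measure $\ll\min(\delta,|z_1|)$. So this region contributes $\ll\int_0^1\min(\delta,z)\,d^\times z\ll\delta\log T$. The region $|z_1|\leq|z_2|$ is symmetric.
\end{proof}

\begin{lemma}\label{count}
For $D\in\N$, $D\leq T$, let $\mathcal M_D$ be the set of integer $3\times 3$ matrices of determinant $D$ whose image in $G$ is not in $H$. Then
$$J:=\int_{\cY}\int_{\cY}\#\{\gamma\in\mathcal M_D: h_1^{-1}\gamma h_2\in\cB\}\,dh_1\,dh_2\ll T^\eps D^2\delta^6.$$
\end{lemma}

This is the expected order of magnitude, since $\cB$ has volume about $\delta^6$ and the matrices of determinant $D$ form about $D^2$ cosets of ${\rm SL}_3(\Z)$.

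\begin{proof}
Let $(\xi_1,c_1,\xi_2)^\top$ be the middle column of $\gamma$, and let $(\eta_1,c_2,\eta_2)$ be the middle row of $D\gamma^{-1}$. These integer vectors depend only on the coset $\gamma\Gamma_H$. With $\xi=(\xi_1,\xi_2)^\top$ and $\eta=(\eta_1,\eta_2)$ we have
\begin{equation}\label{k}
\eta\xi=k:=D-c_1c_2.
\end{equation}
Suppose that $h^{-1}\gamma h_2\in\cB$ with $h,h_2\in\cY$. The matrix $h^{-1}\gamma h_2$ has determinant $\asymp D$, so it is a scalar $\asymp D^{1/3}$ times a matrix near $1$. Hence $c_1\asymp D^{1/3}$ and $c_2\asymp D^{2/3}$. Also $(\xi,\eta)\neq(0,0)$, as otherwise $\gamma$ would lie in $H$. By \eqref{equiv} and Lemma \ref{geom}(b),
\begin{equation}\label{cond}
\bx:=h^{-1}\xi/c_1\in\Omega,\qquad \by:=\eta h/c_2=\psi(\bx)+O(\delta).
\end{equation}

\emph{Step 1: the integral over $h_2$.} Unfolding turns the sum over $\gamma$ into a sum over cosets $\gamma\Gamma_H$, with $h_2$ running over a subset of $H$. By Lemma \ref{geom}(a) each coset contributes $O(\delta^4)$.

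A coset is determined by the middle column and the lattice spanned by the two outer columns. The cross product of the outer columns is $\pm(\eta_1,c_2,\eta_2)$. So they span a sublattice of index $\gcd(\eta_1,c_2,\eta_2)$ in the lattice of integer vectors orthogonal to $(\eta_1,c_2,\eta_2)$. This index divides $(c_2,D)$ by \eqref{k}. Hence at most $\sigma((c_2,D))$ cosets share the same $\xi,\eta,c_1,c_2$, where $\sigma$ is the sum of divisors function. We conclude that
$$J\ll\delta^4\sum_{c_2\asymp D^{2/3}}\sigma((c_2,D))\sum_{c_1\asymp D^{1/3}}I(c_1,c_2),$$
where $I(c_1,c_2)$ is the integral over $h\in\cY$ of the number of integral $(\xi,\eta)\neq(0,0)$ that satisfy \eqref{k} and \eqref{cond}. The sum of $\sigma((c_2,D))$ over $c_2$ is $\ll D^{2/3+\eps}$. It therefore suffices to prove, for each $c_2$, that
\begin{equation}\label{goal}
\sum_{c_1\asymp D^{1/3}}I(c_1,c_2)\ll T^\eps D^{4/3}\delta^2.
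\end{equation}

\emph{Step 2: the terms with $\xi=0$ or $\eta=0$.} Here $k=0$, which determines $c_1$, and \eqref{cond} forces $\bx,\by\ll\delta$. We apply Siegel's mean value theorem to whichever of $\xi,\eta$ is non-zero. These terms contribute $\ll(c_1^2+c_2^2)\delta^2\ll D^{4/3}\delta^2$ to \eqref{goal}.

\emph{Step 3: the terms with $\xi\neq0$ and $\eta\neq0$.} Write $\xi$ as $j\in\N$ times a primitive vector, and unfold the sum over the primitive vector. Then $\xi=(j,0)^\top$ with $j\mid k$, we have $\eta=(k/j,b)$ with $b\in\Z$, and $h$ runs over a subset of $n(\Z)\backslash H$. In Iwasawa coordinates,
$$h=n(x)\diag(\alpha,\beta)\theta,\qquad dh\asymp\frac\beta\alpha\,dx\,d^\times\alpha\,d^\times\beta\,d\theta,$$
with $0\leq x\leq1$, $\alpha,\beta>0$ and $\theta\in{\rm SO}(2)$. In these coordinates
\begin{equation}\label{xy}
\bx=\frac{j}{c_1\alpha}\,\theta^{-1}\begin{pmatrix}1\\0\end{pmatrix},\qquad \by=\frac1{c_2}\Big(\frac{k\alpha}j,\ \Big(b+\frac{kx}j\Big)\beta\Big)\theta.
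\end{equation}
The condition $h\in\cY$ gives $\alpha\beta\asymp1$ and $\beta\geq1/T$, and so $j=c_1\alpha|\bx|\ll T^2$.

Fix $j,\alpha,\theta$, and hence $\bx$. By \eqref{cond} and \eqref{xy}, the number $(b+kx/j)\beta$ lies in a fixed interval $\mathcal I$ of length $O(c_2\delta)$. We claim that
\begin{equation}\label{inner}
\sum_b\int_{\beta\asymp1/\alpha}\int_0^1\mathbf 1_{\mathcal I}\big((b+kx/j)\beta\big)\,dx\,d^\times\beta\ll\alpha c_2\delta.
\end{equation}
If $k\neq0$, then $k/j$ is a non-zero integer. The sum over $b$ and the integral over $x$ then combine to an integral over $\R$, which equals $|\mathcal I|/\beta$. If $k=0$, then $b\neq0$, and the substitution $z=b\beta$ bounds the left side by
$$\int_{\mathcal I}\#\{b\neq0: b\ll\alpha|z|\}\,\frac{dz}{|z|}\ll\alpha|\mathcal I|.$$
This proves \eqref{inner}.\footnote{For $k=0$ the saving comes from varying $\det h$. Compare the use of the centre of $H$ in the volume bounds of Marshall \cite{Ma} and Nelson \cite{Ne1}.}

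It remains to integrate over $\alpha$ and $\theta$. By \eqref{xy} these are polar coordinates for $\bx$, and
$$\alpha\cdot\alpha^{-2}\,d^\times\alpha\,d\theta=\frac{c_1}{j}\,\frac{d\bx}{|\bx|}.$$
Since $\by\bx=k/(c_1c_2)$, condition \eqref{cond} implies $\psi(\bx)\bx=k/(c_1c_2)+O(\delta|\bx|)$. By Lemma \ref{geom}(c), the present terms contribute
$$\ll\sum_{j\ll T^2}\frac{c_1c_2\delta}{j}\,\delta\log T\ll D\delta^2(\log T)^2$$
to $I(c_1,c_2)$. Summing over $c_1$ gives \eqref{goal}.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

By Lemmas \ref{period} and \ref{kernel} it remains to bound
$$P=\int_{\Gamma_H\backslash H}(\pi(\omega)\varphi)(h)\,\Psi(h)\,dh,$$
where $\varphi$ is a bump vector, $\cK=\omega*\omega^*$ satisfies \eqref{Kbound}, and $\Psi\in\{\Psi_0,\Psi_1\}$.

\subsection{Amplification}
Let $L=T^{1/18}$, and let $\mathcal P$ be the set of primes in $[L,2L]$. By the first identity in \eqref{hecke}, one of $\cT(1,\ell)$ and $\cT(\ell,\ell)$ acts on $\pi$ by a scalar of modulus at least $1/2$. Multiply it by a complex number of modulus $1$ to obtain an operator $\cT_\ell$ with eigenvalue at least $1/2$. Put
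$$\mathcal A=\frac1{\#\mathcal P}\sum_{\ell\in\mathcal P}\cT_\ell,\qquad\mathcal A\mathcal A^*=\sum_{m,n}c(m,n)\cT(m,n),$$
so that $c(n,m)=\overline{c(m,n)}$. The products $\cT_{\ell_1}\cT_{\ell_2}^*$ with $\ell_1\neq\ell_2$ have total weight at most $1$. Each gives a single $\cT(m,n)$, with $m,n\leq4L^2$ and $mn\geq L^2$. By \eqref{hecke}, the products with $\ell_1=\ell_2$ give terms of total weight $\ll L^{-1+\eps}$, with $mn\ll L^4$ and $m^3n\ll L^9$. Therefore
\begin{equation}\label{coeff}
\sum_{m,n}\frac{|c(m,n)|}{(mn)^{1/2}}\ll L^{-1+\eps},\qquad\sum_{m,n}|c(m,n)|\,m^3n\ll L^{8+\eps}.
\end{equation}
In all terms $mn\leq T^{1/3}$, and $mn$ has at most two distinct prime factors.

Let $\mathcal O$ be the operator on $L^2(\Gamma\backslash G)$ obtained by composing $\mathcal A$ with the action of $\omega$ by right translation, and let $K(g_1,g_2)$ be its kernel. Since $\mathcal A$ has eigenvalue at least $1/2$ on $\pi$,
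$$|P|\leq2\,\Big|\int_{\Gamma\backslash G}\varphi(g)\int_{\Gamma_H\backslash H}\Psi(h)K(h,g)\,dh\,dg\Big|.$$
We apply the Cauchy--Schwarz inequality in $g$. This produces the kernel of $\mathcal O\mathcal O^*$, which by unfolding is
$$\int_{\Gamma\backslash G}K(h_1,g)\overline{K(h_2,g)}\,dg=\sum_{m,n}\frac{\overline{c(m,n)}}{mn}\sum_{\gamma\in\cD(m,n)}\cK(h_1^{-1}\gamma h_2).$$
Using \eqref{bumpnorm}, we arrive at
\begin{equation}\label{basic}
|P|^2\ll T^{-5/2+\eps}\sum_{m,n}\frac{|c(m,n)|}{mn}\big(|\Delta(m,n)|+|\Sigma(m,n)|\big),
\end{equation}
where $\Delta(m,n)$ and $\Sigma(m,n)$ are the contributions of $\gamma\in H$ and $\gamma\notin H$, respectively, to
$$\int_{\Gamma_H\backslash H}\int_{\Gamma_H\backslash H}\Psi(h_1)\overline{\Psi(h_2)}\sum_{\gamma\in\cD(m,n)}\cK(h_1^{-1}\gamma h_2)\,dh_1\,dh_2.$$

\subsection{The $\Delta$ term}
The set $H\cap\cD(m,n)$ is a union of double cosets $\Gamma_H\beta\Gamma_H$ with $\beta=\diag(zl,z)$, $z\in\mathbb Q_{>0}$, $l\in\N$. By the theory of elementary divisors, the valuations of $zl,1,z$ at any prime agree with those of $mn,m,1$ up to order and a common shift. Hence $l\mid mn$, and there are $O(1)$ double cosets. After unfolding the $h_1$-integral, each of them contributes
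$$\int_H\cK(u)\int_{\Gamma_H\backslash H}S_\beta\Psi(hu^{-1})\,\overline{\Psi(h)}\,dh\,du.$$
By \eqref{Kbound} and Lemma \ref{geom}(a) we have $\int_H|\cK|\ll\delta^{-2}=T$. The Cauchy--Schwarz inequality and Lemma \ref{eis}(b) now give
\begin{equation}\label{Delta}
\Delta(m,n)\ll T^{1+\eps}Q\,(mn)^{1/2}.
\end{equation}

\subsection{The $\Sigma$ term}
Here we take absolute values everywhere. By Lemma \ref{eis}(a), the bound \eqref{Kbound} and Lemma \ref{count} with $D=m^2n$,
\begin{equation}\label{Sigma}
\Sigma(m,n)\ll T^\eps Q^2(m^2n)^2.
\end{equation}

\subsection{The final estimate}
Inserting \eqref{Delta} and \eqref{Sigma} into \eqref{basic} and using \eqref{coeff}, we obtain
$$|P|^2\ll T^{-5/2+\eps}\Big(\frac{TQ}L+Q^2L^8\Big).$$
Lemma \ref{period} and \eqref{RQ} then give
$$\cL_M^2\ll T^\eps\Big(\frac{M^2T^{1/2}}{QL}+\frac{M^2L^8}{T^{1/2}}+\frac{M^2}T\Big)\ll T^\eps\Big(\frac{T^3}L+T^{5/2}L^8\Big)\ll T^{3-1/18+\eps}.$$
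By \eqref{afe} we conclude that $|L(1/2,f)|^4\ll T^{3-1/18+\eps}$, which is Theorem \ref{main}. \qed

\begin{thebibliography}{HNRR}

\bibitem[BB1]{BB1} V. Blomer, J. Buttcane, \emph{On the subconvexity problem for $L$-functions on ${\rm GL}(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1441--1500.

\bibitem[BB2]{BB2} V. Blomer, J. Buttcane, \emph{Subconvexity for $L$-functions of non-spherical cusp forms on ${\rm GL}(3)$}, Acta Arith. \textbf{192} (2020).

\bibitem[Br]{Br} F. Brumley, \emph{Second order average estimates on local data of cusp forms}, Arch. Math. \textbf{87} (2006).

\bibitem[Go]{Go} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group ${\rm GL}(n,\R)$}, Cambridge University Press, 2006.

\bibitem[HNRR]{HNRR} R. Holowinsky, K. Nowland, G. Ricotta, E. Royer, \emph{On the sup-norm of ${\rm SL}(3)$ Hecke--Maass cusp forms}, arXiv:1404.3622.

\bibitem[HRR]{HRR} R. Holowinsky, G. Ricotta, E. Royer, \emph{The amplification method in the ${\rm GL}(3)$ Hecke algebra}, Publ. Math. Besan\c con (2015); arXiv:1412.5022.

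\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[IS]{IS} H. Iwaniec, P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995).

\bibitem[Ja]{Ja} H. Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. \textbf{178} (2010).

\bibitem[JS]{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981).

\bibitem[KY]{KY} D. Kelmer, S. Yu, \emph{The second moment of the Siegel transform in the space of symplectic lattices}, Int. Math. Res. Not. (2021); arXiv:1802.09645.

\bibitem[Ke]{Ke} A. Kemarsky, \emph{A note on Kirillov model for representations of ${\rm GL}_n(\mathbb C)$}, arXiv:1412.0406.

\bibitem[LM]{LM} E. Lapid, Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory \textbf{146} (2015); arXiv:1309.3190.

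\bibitem[Li]{Li} Xiannan Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).

\bibitem[Ma]{Ma} S. Marshall, \emph{Subconvexity for $L$-functions on ${\rm U}(n)\times{\rm U}(n+1)$ in the depth aspect}, arXiv:2309.16667.

\bibitem[Mo]{Mo} A. Molev, \emph{Yangians and classical Lie algebras}, AMS Mathematical Surveys and Monographs \textbf{143}, 2007.

\bibitem[Ne1]{Ne1} P. D. Nelson, \emph{Spectral aspect subconvex bounds for ${\rm U}_{n+1}\times{\rm U}_n$}, Invent. Math. \textbf{232} (2023); arXiv:2012.02187.

\bibitem[Ne2]{Ne2} P. D. Nelson, \emph{Bounds for standard $L$-functions}, arXiv:2109.15230.

\bibitem[NV]{NV} P. D. Nelson, A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021).

\bibitem[Sh]{Sh} P. Sharma, \emph{Subconvexity for ${\rm GL}(3)\times{\rm GL}(2)$ $L$-functions in ${\rm GL}(3)$ spectral aspect}, arXiv:2010.10153.

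\bibitem[Ya]{Ya} L. Yang, \emph{Relative trace formula, subconvexity and quantitative nonvanishing of Rankin--Selberg $L$-functions for ${\rm GL}(n+1)\times{\rm GL}(n)$}, arXiv:2309.07534.

\end{thebibliography}

\end{document}
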